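# A short proof that bianalytic maps from spectraballs to free spectrahedra are convexotonic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Augat, Helton, Klep and McCullough classified the free bianalytic maps from a generic spectraball onto a generic free spectrahedron. We give a short proof that uses only Schur complements, power series, and the existence of a point of differentiability of a convex function. With one further argument, the method classifies the bianalytic maps between arbitrary bounded free spectrahedra.

## 1. Introduction

For tuples $A\in M_d(\mathbb C)^g$ and $X\in M_n(\mathbb C)^g$, put
$$\Lambda_A(X)=\sum_j A_j\otimes X_j,\qquad L_A(X)=I+\Lambda_A(X)+\Lambda_A(X)^*.$$
The *spectraball* $\mathcal B_A$ and the *free spectrahedron* $\mathcal D_A$ consist of the tuples $X$, of all sizes, with $\|\Lambda_A(X)\|\le1$ and $L_A(X)\succeq0$ respectively. Their interiors are given by the strict inequalities.

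A size-preserving map $p=(p^1,\dots,p^g)$ is *free* if $XS=SY$ implies $p(X)S=Sp(Y)$. Such a map respects direct sums and similarities. It is *bianalytic* if it is free, continuous, holomorphic on the interior at each size, and has an inverse with the same properties. It is *normalized* if $p(0)=0$ and $p'(0)=I$.

A tuple $\Xi\in M_g(\mathbb C)^g$ is *convexotonic* if $\Xi_k\Xi_j=\sum_s(\Xi_j)_{k,s}\Xi_s$ for all $j,k$. Its *convexotonic map* is $x(I-\Lambda_\Xi(x))^{-1}$, where $x=(x_1,\dots,x_g)$ is a row.

A tuple $A\in M_d(\mathbb C)^g$ is *sv-generic* if it satisfies two conditions, of which we use only the first.

- There are $\alpha^1,\dots,\alpha^{d+1}\in\mathbb C^g$ such that each $I-\Lambda_A(\alpha^j)^*\Lambda_A(\alpha^j)$ is positive semidefinite with one-dimensional kernel $\mathbb Cu^j$, and any $d$ of the $u^j$ form a basis.
- There are $\beta^1,\dots,\beta^d\in\mathbb C^g$ such that the matrices $I-\Lambda_A(\beta^k)\Lambda_A(\beta^k)^*$ are positive semidefinite with one-dimensional kernels that together span $\mathbb C^d$.

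**Theorem 1** (Augat–Helton–Klep–McCullough [1, Theorem 1.1]). *Let $E\in M_d(\mathbb C)^g$ and $B\in M_e(\mathbb C)^g$ be sv-generic, with $E$ linearly independent. Let $p:\mathcal B_E\to\mathcal D_B$ be a normalized bianalytic map. Then $d=e$, and there are unitaries $Z,M\in M_d(\mathbb C)$ and a tuple $\Xi\in M_g(\mathbb C)^g$ such that:*

1. *$B=M^*ZEM$;*
2. *$E_kZE_j=\sum_s(\Xi_j)_{k,s}E_s$ for all $j,k$;*
3. *$B_kB_j=\sum_s(\Xi_j)_{k,s}B_s$ for all $j,k$, so $B$ spans an algebra;*
4. *$\Xi$ is convexotonic and $p(x)=x(I-\Lambda_\Xi(x))^{-1}$ on $\mathcal B_E$.*

The statement in [1] also assumes that $\mathcal D_B$ is bounded and that $p$ and $p^{-1}$ extend to pseudoconvex neighbourhoods. We need neither assumption. (The size of $Z$ and $M$ is misprinted there as $g\times g$.)

### Previous proofs

The proof in [1] rests on the analytic Positivstellensatz of [2], which in turn needs a hereditary Positivstellensatz and free Oka–Weil approximation. It also uses two structure results for the resulting certificates, [2, Lemma 7.7 and Theorem 6.7].

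The strongest earlier result we know is due to Helton, Klep, McCullough and Volčič [3, Theorem 1.1]. They removed the genericity, boundedness and extension hypotheses. Their proof rests on a new free Nullstellensatz, obtained from a detailed study of the boundary of a spectraball.

It was conjectured in [2, Conjecture 1.2] that, up to affine maps, all bianalytic maps between bounded free spectrahedra are convexotonic. Beyond spectraballs, this was proved under genericity hypotheses in [2, 3], and for automorphisms of certain Reinhardt spectrahedra in [6, 7].

### What is new

Our proof of Theorem 1 (Section 3) uses no Positivstellensatz, Nullstellensatz, approximation theorem, dilation theory, or uniqueness theorem for minimal pencils. It quotes no result from [1, 2, 3].

The new idea is as follows. A bianalytic map gives an equality of norms on a convex cone. Differentiating it at a single point gives a *linear* identity. The Taylor coefficients of that identity determine both $B$ and $p$.

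Section 4, which is not needed for Theorem 1, applies the same idea to prove the conjecture of [2]. We know of no earlier proof of it.

The other ingredients are known ideas. The Cayley transform appears in [1, §2] and underlies [3]. The invariant in Step 1 is the square of a value of the noncommutative length function of Belinschi and Vinnikov [4]. Step 3 is the usual uniqueness argument for cyclic representations. The computation with structure constants in Step 4 follows [1, 2].

## 2. Preliminaries

We use three standard facts. Proofs of the first two are included in the Appendix.

**(F1)** A free function holomorphic near $0$ has an expansion $f(X)=\sum_k\sum_{|w|=k}f_wX^w$ over words $w$ in $x_1,\dots,x_g$, valid near $0$ at each size. See [5].

**(F2)** A noncommutative polynomial in $x,x^*$ that vanishes at all matrix tuples is zero.

**(F3)** A convex function $\mathbb R^N\to\mathbb R$ is differentiable on a dense set [8, Theorem 25.5].

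By a *top eigenvector* we mean a unit eigenvector for the largest eigenvalue.

**Lemma.** *Let $\Gamma$ be a convex cone of pairs $(P,Q)$ of positive semidefinite matrices, with $\|P\|=\|Q\|$ throughout $\Gamma$. For a dense set of $(P_0,Q_0)\in\Gamma$, any top eigenvectors $u$ of $P_0$ and $u'$ of $Q_0$ satisfy*
$$u^*Pu=u'^*Qu'\qquad\text{for all }(P,Q)\in\Gamma.$$

*Proof.* Work in the real span of $\Gamma$, where the interior of $\Gamma$ is dense in $\Gamma$. By (F3), the convex function $f(P,Q)=\|P\|$ is differentiable at a dense set of interior points $(P_0,Q_0)$. On $\Gamma$, the linear functionals $u^*Pu$ and $u'^*Qu'$ are both at most $f$, with equality at $(P_0,Q_0)$. So both equal the derivative of $f$ there. ∎

**The Cayley transform.** For a matrix $T$ with $\|T\|<1$, put
$$K(T)=T^*(I-TT^*)^{-1}T=\sum_{k\ge1}(T^*T)^k.$$
Let $Y\in\mathcal D_B$ and $\Lambda=\Lambda_B(Y)$. The matrix $I+\Lambda$ is invertible, because its real part is $\frac12(I+L_B(Y))\succ0$. Put $C=C_B(Y)=(I+\Lambda)^{-1}\Lambda$. Then
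$$L_B(Y)=(I+\Lambda)(I-CC^*)(I+\Lambda)^*.\tag{1}$$
Thus $\|C\|\le1$, with strict inequality exactly when $L_B(Y)\succ0$. In that case
$$K(C)=\Lambda^*L_B(Y)^{-1}\Lambda.\tag{2}$$

## 3. Proof of Theorem 1

Put $F=\Lambda_E$ and $G=C_B\circ p$. By (F1) and the normalization, $F=\sum F_ww$ and $G=\sum G_ww$, summed over nonempty words, with
$$F_{x_j}=E_j,\qquad G_{x_j}=B_j,\qquad F_w=0\ \text{ for }|w|\ge2.$$
Let $\Omega$ be the set of $X\in\mathcal B_E$ with $\|F(X)\|<1$ and $\|G(X)\|<1$. It is closed under direct sums and contains a neighbourhood of $0$ at each size.

### Step 1. An equality of norms

For $X\in\Omega$ of size $n$ and a column $h\in\mathbb C^n$, put
$$P(X,h)=H^*K(F(X))H\in M_d(\mathbb C),\qquad Q(X,h)=H^*K(G(X))H\in M_e(\mathbb C).$$
Here $H=I\otimes h$, with $I$ of the appropriate size. We claim that
$$\|P(X,h)\|=\|Q(X,h)\|.\tag{3}$$

Consider the tuple
$$X_h=\begin{pmatrix}X&Xh\\0&0\end{pmatrix}=S^{-1}(X\oplus0)S,\qquad S=\begin{pmatrix}I&h\\0&1\end{pmatrix},$$
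and let $Y=p(X)$. Both $p$ and $p^{-1}$ fix $0$ and respect direct sums and similarities. Hence $X_h\in\mathcal B_E$ if and only if $Y_h\in\mathcal D_B$.

With $T=F(X)$, the first condition reads $THH^*T^*\preceq I-TT^*$. This says $\|(I-TT^*)^{-1/2}TH\|\le1$, that is, $\|P(X,h)\|\le1$.

With $\Lambda=\Lambda_B(Y)$, the second condition reads
$$\begin{pmatrix}L_B(Y)&\Lambda H\\H^*\Lambda^*&I\end{pmatrix}\succeq0.$$
By a Schur complement and (2), this says $\|Q(X,h)\|\le1$. Rescaling $h$ now gives (3).

### Step 2. An equality of moments

The pairs $(P(X,h),Q(X,h))$ form a convex cone. Indeed, rescaling $h$ rescales a pair, and taking the direct sum of two $X$'s while stacking their $h$'s adds two pairs.

The Lemma therefore gives unit vectors $u\in\mathbb C^d$ and $u'\in\mathbb C^e$ with $u^*P(X,h)u=u'^*Q(X,h)u'$ for all $X$ and $h$. Since $h$ is arbitrary,
$$(u\otimes I)^*K(F(X))(u\otimes I)=(u'\otimes I)^*K(G(X))(u'\otimes I)\qquad(X\in\Omega).\tag{4}$$

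For an arbitrary tuple $X$, apply (4) to $tX$ with $t$ small and real. Expand using $K(T)=\sum_{k\ge1}(T^*T)^k$ and compare powers of $t$. By (F2), every word in $x,x^*$ has the same coefficient on both sides.

A word $v_1^*w_1\cdots v_k^*w_k$, where the $v_i,w_i$ are nonempty words in $x$, determines its factors: they are its maximal runs of starred and unstarred letters. Hence
$$u^*F_{v_1}^*F_{w_1}\cdots F_{v_k}^*F_{w_k}u=u'^*G_{v_1}^*G_{w_1}\cdots G_{v_k}^*G_{w_k}u'\tag{5}$$
for all $k\ge1$ and all nonempty words $v_i,w_i$.

### Step 3. The unitaries

First, the matrices $E_i^*E_j$ have no common invariant subspace $\mathcal S$ other than $0$ and $\mathbb C^d$. The family is closed under adjoints, so the orthogonal projection onto such an $\mathcal S$ would commute with each $\Lambda_E(\alpha^j)^*\Lambda_E(\alpha^j)$. It would then preserve each line $\mathbb Cu^j$, so each $u^j$ would lie in $\mathcal S$ or $\mathcal S^\perp$. But any $d$ of the $u^j$ are independent, so these two proper subspaces contain at most $\dim\mathcal S+\dim\mathcal S^\perp=d$ of the $d+1$ vectors. The same argument applies to the $B_i^*B_j$.

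Let $\mathfrak A$ be the unital $*$-algebra generated by the pairs $(F_v^*F_w,\,G_v^*G_w)$. By (5), $u^*Ru=u'^*R'u'$ for all $(R,R')\in\mathfrak A$. Applied to $(R^*R,R'^*R')$, this gives $\|Ru\|=\|R'u'\|$. Thus
$$U:Ru\longmapsto R'u'$$
is a well-defined isometry, and $UR=R'U$ on its domain for all $(R,R')\in\mathfrak A$.

The domain and range of $U$ are nonzero and invariant under the $E_i^*E_j$ and the $B_i^*B_j$ respectively. So $U:\mathbb C^d\to\mathbb C^e$ is unitary, $d=e$, and
$$(G_vU)^*(G_wU)=F_v^*F_w\qquad\text{for all }v,w.$$
The map $\sum F_wy_w\mapsto\sum G_wUy_w$, defined on finite sums with $y_w\in\mathbb C^d$, is therefore isometric. Extend it to a unitary $V$, and put $M=U^*$ and $Z=MV$. Then
$$G_w=M^*ZF_wM\qquad\text{for all }w.\tag{6}$$
For $|w|=1$ this is conclusion 1. For $|w|\ge2$ it says $G_w=0$. Hence $G=\Lambda_B$.

### Step 4. Solving for $p$

By the definition of $G$, we have $\Lambda_B(p)=(I+\Lambda_B(p))G$. Substituting $G=\Lambda_B$ and $B=M^*ZEM$ gives
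$$\sum_sE_s\,p^s=\sum_sE_s\,x_s+\sum_{k,j}E_kZE_j\,p^kx_j.\tag{7}$$
This holds near $0$, hence on the whole domain of $p$ by the identity theorem and continuity.

Define $(\Xi_j)_{k,s}$ to be the coefficient of $x_kx_j$ in $p^s$. Comparing coefficients of $x_kx_j$ in (7) gives conclusion 2. Multiplying conclusion 2 by $M^*Z$ on the left and $M$ on the right gives conclusion 3.

Next, expand $(E_lZE_k)ZE_j=E_lZ(E_kZE_j)$ using conclusion 2. By linear independence,
$$(\Xi_k\Xi_j)_{l,s}=\sum_t(\Xi_j)_{k,t}(\Xi_t)_{l,s},$$
so $\Xi$ is convexotonic.

Finally, insert conclusion 2 into (7). By linear independence,
$$p^s=x_s+\sum_{k,j}(\Xi_j)_{k,s}\,p^kx_j,\tag{8}$$
that is, $p(x)(I-\Lambda_\Xi(x))=x$. Tensoring (8) with $\Xi_s$ and summing over $s$ gives
$$\big(I+\Lambda_\Xi(p(x))\big)\big(I-\Lambda_\Xi(x)\big)=I.$$
So $I-\Lambda_\Xi(x)$ is invertible on the whole domain of $p$, and conclusion 4 follows. ∎

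## 4. Arbitrary free spectrahedra

**Theorem 2.** *Let $A$ and $B$ be linearly independent $g$-tuples of square matrices, and let $p:\operatorname{int}\mathcal D_A\to\operatorname{int}\mathcal D_B$ be a normalized bianalytic map. After replacing $A$ and $B$ by suitable tuples of a common size that define the same spectrahedra, there are unitaries $Z,M$ and a convexotonic tuple $\Xi$ with*
$$B=M^*ZAM,\qquad A_k(Z-I)A_j=\sum_s(\Xi_j)_{k,s}A_s,\qquad p(x)=x(I-\Lambda_\Xi(x))^{-1}.$$

Linear independence of $A$ means exactly that $\mathcal D_A$ contains no complex line through $0$ in $\mathbb C^g$. So it depends only on $\mathcal D_A$, and it holds when $\mathcal D_A$ is bounded. Any bianalytic map can be normalized by an affine change of variables [3, Remark 1.2(a)]. Theorem 2 thus proves [2, Conjecture 1.2], with the understanding that the algebra spanned by the $(Z-I)A_j$ has dimension *at most* $g$.

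*Proof.* After a unitary change of basis, write $A=\bigoplus_iA^{(i)}$, where no summand has a nontrivial reducing subspace. Delete summands one at a time for as long as this can be done without changing $\mathcal D_A$. Do the same for $B=\bigoplus_lB^{(l)}$.

Put $F=C_A$, $G=C_B\circ p$ and $\Omega=\operatorname{int}\mathcal D_A$. The functions $F$ and $G$ are block diagonal, with blocks $F^{(i)}$ and $G^{(l)}$.

Step 1 applies with strict inequalities, using the Schur complement and (2) on both sides. It works equally well when $h$ is an $n\times m$ matrix. So for each $m$, the pairs $(P(X,h),Q(X,h))$ form a convex cone $\Gamma_m$ on which $\|P\|=\|Q\|$.

**(a) Isolating a block.** Fix $i$. Since $A^{(i)}$ cannot be deleted, some tuple lies in every $\mathcal D_{A^{(k)}}$ with $k\ne i$ but not in $\mathcal D_{A^{(i)}}$. A multiple of it, by a factor in $(0,1)$, lies on the boundary of $\mathcal D_{A^{(i)}}$ and in the interior of the others. By (1), $\|F^{(i)}\|=1>\|F^{(k)}\|$ there. Shrinking slightly gives $X\in\Omega$ with
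$$F^{(i)}(X)\neq0,\qquad \|F^{(i)}(X)\|>\|F^{(k)}(X)\|\quad\text{for all }k\ne i.\tag{9}$$

Let $m$ be the size of $X$. Since $\|K(T)\|$ increases strictly with $\|T\|$, the $i$th block of $P(X,I_m)$ is nonzero and has larger norm than every other block. This is an open condition, so it also holds at some $(P_0,Q_0)\in\Gamma_m$ to which the Lemma applies.

A top eigenvector $\xi$ of $P_0$ then lies in block $i$. Choose a top eigenvector $\eta$ of $Q_0$ in a single block, say block $\sigma(i)$. Write $\xi=\sum_a\xi_a\otimes e_a$ and $\eta=\sum_a\eta_a\otimes e_a$, using the standard basis of $\mathbb C^m$.

Since $P_0\xi\ne0$, some $u=\xi_a$ lies outside the common kernel of the $A_j$. Put $u'=\eta_a$. The Lemma gives $\xi^*P\xi=\eta^*Q\eta$ on $\Gamma_m$. Restricting to matrices $h$ supported in column $a$ yields (4), and hence (5), for the blocks $F^{(i)},G^{(\sigma(i))}$ and the vectors $u,u'$. These need not be unit vectors.

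**(b) Matching the two blocks.** In this part we drop the block superscripts. Let $\mathfrak A$ be the $*$-algebra generated by the pairs $(F_v^*F_w,G_v^*G_w)$, now without adjoining a unit. As in Step 3, $U:Ru\mapsto R'u'$ is an isometry from $\mathcal S=\{Ru\}$ onto $\mathcal S'=\{R'u'\}$ that intertwines each $R$ with $R'$. These spaces are nonzero, because some $A_j^*A_ju\ne0$.

We claim that every $G_w$ vanishes on $\mathcal S'^\perp$. Since $p$ is normalized, $G_w$ equals $(-1)^{|w|-1}B^w$ plus a linear combination of shorter nonempty products of the $B_j$. So the $G_w$ span the algebra $\mathcal R$ generated by $B$, again without adjoining a unit. Thus
$$\mathcal S'=\operatorname{span}\bigcup_{k\ge1}(\mathcal R^*\mathcal R)^ku'.$$
With $\mathcal T=\operatorname{span}\mathcal R\mathcal S'$, it follows that
$$\mathcal R(\mathcal S'+\mathcal T)\subseteq\mathcal T,\qquad \mathcal R^*(\mathcal S'+\mathcal T)\subseteq\mathcal S'.$$
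So $\mathcal S'+\mathcal T$ is a nonzero reducing subspace for $B$, and hence is the whole space. The second inclusion now shows that every $G_w^*$ has range in $\mathcal S'$, which proves the claim. In the same way, every $F_w$ vanishes on $\mathcal S^\perp$.

As in Step 3, there is an isometry $V$, defined on the span of the ranges of the $F_w$, with $G_wU=VF_w$ on $\mathcal S$. By the two vanishing statements and the identity theorem,
$$\|G^{(\sigma(i))}(X)\|=\|F^{(i)}(X)\|\qquad\text{for all }X\in\Omega.\tag{10}$$

**(c) Assembling the blocks.** By (9) and (10), $\sigma$ is injective. The same argument applied to $p^{-1}$ shows that $B$ has at most as many summands as $A$. So $\sigma$ is a bijection.

Add a zero block to $A$ or $B$ to make their sizes equal. Take the direct sums of the isometries $U$ and of the isometries $V$, and extend them to unitaries, again called $U$ and $V$. Then $G_wU=VF_w$ on the sum of the spaces $\mathcal S$, and both sides vanish on its orthogonal complement.

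So (6) holds with $M=U^*$ and $Z=MV$. In particular, $B=M^*ZAM$. The identity $\Lambda_B(p)=(I+\Lambda_B(p))G$ becomes
$$\Lambda_A(p)=(I+\Lambda_A(p)Z)\,C_A(x).$$
Multiplying on the right by $I+\Lambda_A(x)$ gives
$$\Lambda_A(p)=\Lambda_A(x)+\Lambda_A(p)(Z-I)\Lambda_A(x).$$
This is (7) with $A$ and $Z-I$ in place of $E$ and $Z$. Step 4 derives conclusions 2 and 4 from (7) using only the normalization and linear independence, so it completes the proof. ∎

## Appendix. Proofs of (F1) and (F2)

Let $W$ be the tuple of left multiplications by the letters on the span of the words of length at most $k$, with longer words set to zero. Write $\varnothing$ for the empty word.

**(F1).** Let $f_k(X)$ be the coefficient of $t^k$ in $f(tX)$. At each size it is a homogeneous polynomial of degree $k$, and it respects intertwinings. Hence $f_k(D\otimes X)=D^k\otimes f_k(X)$ for diagonalizable $D$, and by continuity for all $D$.

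Write $f_k(W)\varnothing=\sum_{|w|\le k}c_ww$. Let $N=J\otimes X$, where $J$ is the nilpotent Jordan block of size $k+1$. For each vector $\gamma$, the map $w\mapsto N^w\gamma$ intertwines $W$ with $N$, so $f_k(N)\gamma=\sum c_wN^w\gamma$. Therefore
$$J^k\otimes f_k(X)=\sum_{|w|\le k}c_w\,J^{|w|}\otimes X^w.$$
Comparing coefficients of $J^k$ gives $f_k(X)=\sum_{|w|=k}c_wX^w$. ∎

**(F2).** Suppose $r(X,X^*)=0$ for all $X$. A commutative polynomial in $z,\bar z$ that vanishes identically has zero coefficients, so $r(X,Y)=0$ for all $X,Y$. Take $(X,Y)=W$, formed with $2g$ letters and $k\ge\deg r$. Then $r=r(W)\varnothing=0$. ∎
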